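\documentclass[reqno, 10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\RP}{\mathbb{R}P}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[]{A $24$-Vertex Triangulation of $\mathbb{R}P^5$ by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guyer, Steinerberger and Yang found a centrally symmetric simplicial $6$-polytope with $48$ vertices whose boundary, modulo the antipodal map, triangulates $\RP^5$. Their proof is a computer calculation of its $1424$ facets. We give a short proof, for the same polytope, that needs no computer and no list of facets. It consists of a lemma about angles in the plane, one linear identity and a counting argument.
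\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}
How many vertices are needed to triangulate the real projective space $\RP^d$? In low dimensions, the benchmark is a lower bound of Arnoux and Marin \cite{AM91}.

\begin{proposition}[Arnoux--Marin, 1991]
For $d\geq 3$, no triangulation of $\RP^d$ has fewer than $\binom{d+2}{2}+1$ vertices.
\end{proposition}

Upper bounds usually come from centrally symmetric spheres. K\"uhnel \cite{Kuh87} obtained $2^{d+1}-1$ vertices in this way, Venturello and Zheng \cite{VZ21} lowered the base of the exponential, and Adiprasito, Avvakumov and Karasev \cite{AAK22} reached a subexponential number.

The Arnoux--Marin bound is attained for $d=3$ by Walkup's triangulation \cite{Wal70} and for $d=4$ by a triangulation that Lutz found by computer \cite{Lut05}. The latter was afterwards explained by Balagopalan \cite{Bal17}, and K\"uhnel and Spreer \cite{KS23} described it as a quotient of the boundary of a $5$-polytope. For $d=5$, Lutz found a triangulation with $24$ vertices, again by computer. Guyer, Steinerberger and Yang \cite{GSY26} then discovered a different one that comes from a very symmetric $6$-polytope. A recent preprint of Chang \cite{Cha26} gives a computer-assisted proof that $24$ is the minimum, taking the upper bound from \cite{GSY26}.

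\subsection{Main result}
We give a new proof of the main theorem of \cite{GSY26}.

\begin{thm}[Guyer--Steinerberger--Yang]
Some centrally symmetric simplicial $6$-polytope with $48$ vertices has a boundary whose antipodal quotient is a triangulation of $\RP^5$.
\end{thm}

Two things must be shown: that the facets are simplices, and that the quotient is a simplicial complex. In \cite{GSY26} both are checked with SageMath, and we know of no earlier proof that avoids a computer. We prove both by hand for the very polytope of that paper, without perturbing it, and so also obtain the explicit form of the result, \cite[Theorem 2.1]{GSY26}.

The polytope, its symmetries, its description by three orthogonal planes, and the idea that adjacent vertices should have positive inner product are all due to \cite{GSY26}. Excluding a pair of vertices from a facet by testing other vertices against the normal vector is the method of \cite{AAK22}, where it is applied to different polytopes. Our contribution is the argument in Lemma~\ref{lem:angles} and Propositions~\ref{prop:acute} and~\ref{prop:six}. The proof is self-contained.

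\section{The Triangulation of $\RP^5$}

\subsection{Background}
We use only basic facts about polytopes, for which see \cite{Zie95}. We regard $\C$ and $\C^3$ as the Euclidean spaces $\mathbb{R}^2$ and $\mathbb{R}^6$, with real inner product $\ip{\cdot}{\cdot}$. The coordinates of $\C^3$ are $z_0,z_1,z_2$, and indices are read modulo $3$.

The following criterion is a form of the observation in \cite[\S 3.1]{GSY26}.

\begin{lemma}\label{lem:quotient}
Let $P=-P$ be a simplicial $(d+1)$-polytope in $\mathbb{R}^{d+1}$ in which any two vertices of a facet have positive inner product. Then the antipodal quotient of $\partial P$ is a triangulation of $\RP^d$.
\end{lemma}

\begin{proof}
No proper face contains an antipodal pair of vertices. Suppose that two nonempty proper faces $A$ and $B$ have the same vertices up to sign. After replacing $B$ by $-B$ if necessary, they share a vertex $v$. All their vertices have positive inner product with $v$, which determines the signs, so $A=B$. Thus identifying antipodal vertices gives a simplicial complex $K$ in which each nonempty face has exactly two preimages $\pm A$. The simplicial map $\partial P\to K$ therefore identifies each point with its negative and with nothing else. By radial projection, $K$ is homeomorphic to $\RP^d$.
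\end{proof}

\subsection{The $48$-vertex polytope}
Consider the two \emph{squares}
\[
S=\{\pm(5+3i),\ \pm(-3+5i)\},\qquad \overline S=\{\pm(5-3i),\ \pm(3+5i)\},
\]
each invariant under multiplication by $i$. Put
\[
V_0=\bigl\{(u,\pm4,0):u\in S\bigr\}\ \cup\ \bigl\{(u,\pm4i,0):u\in \overline S\bigr\},
\]
and let $V_1$ and $V_2$ consist of the cyclic shifts $(0,u,w)$ and $(w,0,u)$, respectively, of the points $(u,w,0)\in V_0$. We call $V_0,V_1,V_2$ the \emph{blocks}, the eight numbers in $S\cup\overline S$ \emph{heads}, and the four numbers $\pm4,\pm4i$ \emph{tails} (Figure~\ref{fig:plane}). A point of $V_k$ has its head in coordinate $k$ and its tail in coordinate $k+1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3]
\draw[gray] (-6.5,0)--(6.5,0) (0,-6.5)--(0,6.5);
\draw (5,3)--(-3,5)--(-5,-3)--(3,-5)--cycle;
\draw[dashed] (5,-3)--(3,5)--(-5,3)--(-3,-5)--cycle;
\foreach \x/\y in {5/3,-3/5,-5/-3,3/-5,5/-3,3/5,-5/3,-3/-5}
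  \fill (\x,\y) circle (0.22);
\foreach \x/\y in {4/0,0/4,-4/0,0/-4}
  \filldraw[fill=white] (\x,\y) circle (0.22);
\node[right] at (5.1,3) {\footnotesize $5+3i$};
\node[above right] at (3,5) {\footnotesize $3+5i$};
\end{tikzpicture}
\caption{Heads (black) and tails (white). The square $S$ is solid and $\overline S$ is dashed.}
\label{fig:plane}
\end{figure}

\begin{theorem}\label{thm:main}
The polytope $\cP=\conv(V_0\cup V_1\cup V_2)$ is a centrally symmetric simplicial $6$-polytope with $48$ vertices, and the antipodal quotient of $\partial\cP$ is a triangulation of $\RP^5$ with $24$ vertices.
\end{theorem}

The substitution $(z_0,z_1,z_2)=7\,(x_1+ix_4,\ x_5+ix_6,\ x_3+ix_2)$ turns the points in \cite[Table 1]{GSY26} into the points above. So, up to scale, $\cP$ is the polytope $\mathcal{P}_{6,48}$ of that paper.

\subsection*{Vertices and Symmetries}
The $48$ points all have length $\sqrt{50}$, so all are vertices, and clearly $\cP=-\cP$. Averaging over the two signs of the tail shows that
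\begin{equation}\label{eq:heads}
(u,0,0),\ (0,u,0),\ (0,0,u)\in\cP\qquad\text{for every head }u.
\end{equation}
In particular, $\cP$ is $6$-dimensional and has the origin in its interior.

If $(u,w)$ is the head and tail of a vertex, then so are $(iu,w)$, $(\bar u,iw)$ and $(u,\bar w)$. Hence, besides the cyclic shifts, $\cP$ has the orthogonal symmetries
\[
\sigma_0(z)=(iz_0,z_1,\bar z_2),\qquad
\sigma_1(z)=(\bar z_0,iz_1,z_2),\qquad
\sigma_2(z)=(z_0,\bar z_1,iz_2),
\]
each of which preserves every block.

\subsection*{The Normal of a Facet}
Let $F$ be a facet of $\cP$. Choose $y=(y_0,y_1,y_2)$ such that $\ip{x}{y}\le1$ for all $x\in\cP$, with equality exactly on $F$.

\begin{lemma}\label{lem:angles}
Suppose that a vertex in $F\cap V_k$ has head $u$ and tail $w$. Then:
\begin{enumerate}
\item[(a)] $\ip{w}{y_{k+1}}\ge0$;
\item[(b)] $y_k\neq0$, and the angle between $u$ and $y_k$ is at most $45^\circ$;
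\item[(c)] if this angle equals $45^\circ$, then $w$ is the unique maximizer of $\ip{\cdot}{y_{k+1}}$ among the four tails.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $k=0$. Comparing $(u,w,0)$ with the vertex $(u,-w,0)$ gives (a).

Comparing it with $(\pm iu,w,0)$ gives $\ip{u}{y_0}\ge|\ip{iu}{y_0}|$, which is (b) provided that $y_0\ne0$. The number $\frac54w$ is the midpoint of two heads, so $(0,\frac54w,0)\in\cP$ by \eqref{eq:heads}. Thus $\ip{w}{y_1}\le\frac45$, and $y_0\neq0$ follows from $\ip{u}{y_0}+\ip{w}{y_1}=1$.

In (c), $y_0$ bisects the right angle between $u$ and one of $\pm iu$. The other square has a head $u'$ strictly inside this right angle, so $\ip{u'}{y_0}>\ip{u}{y_0}$. Comparing with the vertices $(u',\pm iw,0)$ gives $\ip{w}{y_1}>|\ip{iw}{y_1}|$, and (c) follows.
\end{proof}

\subsection*{Inner Products on a Facet}

\begin{proposition}\label{prop:acute}
Any two vertices $p,q$ of $F$ satisfy $\ip pq>0$.
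\end{proposition}

\begin{proof}
Let $p$ have head $u$ and tail $w$, and let $q$ have head $u'$ and tail $w'$.

\smallskip
\emph{Case 1: $p$ and $q$ lie in the same block $V_k$.} Here $\ip pq=\ip u{u'}+\ip w{w'}$. By Lemma~\ref{lem:angles}(b), the angle between $u$ and $u'$ is at most $90^\circ$. If it equals $90^\circ$, then both heads are at $45^\circ$ from $y_k$, so $w=w'$ by (c), and $\ip pq=16$. If it is smaller, then either $u=u'$ and $\ip pq\ge34-16$, or the heads lie in different squares, the tails are perpendicular, and $\ip pq=\ip u{u'}>0$.

\smallskip
\emph{Case 2: $p$ and $q$ lie in different blocks.} We may assume that $p=(u,w,0)$ and $q=(0,u',w')$, so that $\ip pq=\ip w{u'}\in\{\pm12,\pm20\}$. By Lemma~\ref{lem:angles}(a) and (b), the nonzero vector $y_1$ is within $90^\circ$ of $w$ and within $45^\circ$ of $u'$. So the angle between $w$ and $u'$ is at most $135^\circ$. This excludes the value $-20$, for which the cosine would be $-5/\sqrt{34}<-1/\sqrt2$.

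Suppose that $\ip pq=-12$. We use the symmetries, moving $F$ along with $p$ and $q$. A power of $\sigma_1$ makes $w=4$, and then a power of $\sigma_0$ makes $p=(5+3i,4,0)$. Now $q$ is one of $(0,-3+5i,\pm4)$ and $(0,-3-5i,\pm4i)$. The map $\sigma_2$ fixes $p$ and permutes these four points cyclically, so we may take $q=(0,-3+5i,4)$. Then
\begin{equation}\label{eq:identity}
5p+4q=(0,\,5+3i,\,4)+(0,\,3+5i,\,4i)+3\,(3+5i,\,4i,\,0)+4\,(4,\,0,\,3-i),
\end{equation}
since both sides equal $(25+15i,\,8+20i,\,16)$.

The first three points on the right are vertices of $\cP$. The fourth lies in the relative interior of $Q=\conv\{(4,0,s):s\in S\}\subset\cP$, because $|3-i|=\sqrt{10}$ and $\conv S$ has inradius $\sqrt{17}$. The coefficients on each side of \eqref{eq:identity} sum to $9$, so taking the inner product with $y$ shows that all four points lie in $F$. Hence $Q\subset F$. But $Q$ has two vertices with opposite heads, contradicting Lemma~\ref{lem:angles}(b).
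\end{proof}

\subsection*{Facets are Simplices}

\begin{proposition}\label{prop:six}
The facet $F$ has at most six vertices.
\end{proposition}

\begin{proof}
Write $F_k=F\cap V_k$, and call two distinct vertices in $F_k$ \emph{twins} if they have the same tail. The heads of twins are distinct elements of one square. By Lemma~\ref{lem:angles}(b), they are perpendicular and lie at $45^\circ$ on either side of $y_k$. So $y_k$ determines the two heads, and by (c) $y_{k+1}$ determines the tail. The number $\varepsilon_k$ of pairs of twins in $F_k$ is therefore $0$ or $1$. If $t_k$ denotes the number of different tails occurring in $F_k$, then
\[
|F_k|=t_k+\varepsilon_k .
\]

By Proposition~\ref{prop:acute}, every tail occurring in $F_{k-1}$ has positive inner product with every head occurring in $F_k$. A head has positive inner product with just two tails, namely those bounding its quadrant. Perpendicular heads lie in different quadrants, so they have at most one such tail in common. Consequently
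\begin{equation}\label{eq:count}
t_{k-1}+\varepsilon_k\le2\qquad\text{whenever }F_k\neq\emptyset .
\end{equation}
If $F$ meets all three blocks, summing \eqref{eq:count} over $k$ proves the proposition. If it meets only one, it has at most $4+1$ vertices.

In the remaining case we may assume that $F_2$ is empty and $F_1$ is not. The number of vertices is then
\[
\varepsilon_0+(t_0+\varepsilon_1)+t_1\le 1+2+4,
\]
and we must rule out equality. So suppose that $\varepsilon_0=1$, $t_0+\varepsilon_1=2$ and $t_1=4$. All four tails occur in $F_1$, so $y_2=0$ by Lemma~\ref{lem:angles}(a). Then $\varepsilon_1=0$ by (c), and hence $t_0=2$.

Since $t_1=4$, the set $F_1$ has a head $u\in S$ and a head $u'\in\overline S$. Both have positive inner product with the two tails of $F_0$. They are therefore the two heads of one quadrant, and are mirror images in its diagonal. As $y_2=0$, we have $\ip u{y_1}=\ip{u'}{y_1}=1$, so $y_1$ lies on that diagonal. But then $\ip{\cdot}{y_1}$ has no unique maximizer among the tails, and (c) gives $\varepsilon_0=0$, a contradiction.
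\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $\cP$ is a centrally symmetric $6$-polytope with $48$ vertices. Its facets are $5$-dimensional, so they are simplices by Proposition~\ref{prop:six}. By Proposition~\ref{prop:acute} and Lemma~\ref{lem:quotient}, the antipodal quotient of $\partial\cP$ triangulates $\RP^5$, and it has $48/2=24$ vertices.
\end{proof}

\section{Remarks and Future Directions}

\subsection{The graph of $\cP$}
The computation in \cite{GSY26} also shows that two distinct vertices are adjacent exactly when their inner product is positive. One direction is Proposition~\ref{prop:acute}, and the other is quick. The inner product of distinct vertices is one of $-50$, $\pm30$, $\pm20$, $\pm18$, $\pm16$, $\pm12$. So if $p\ne q$ and $\ip pq>0$, the functional $\ip{p+q}{\cdot}$ takes the same value, at least $62$, at $p$ and $q$, and is at most $60$ at every other vertex. Thus $p$ and $q$ span an edge. Since the inner product of two vertices is never zero, the graph of the triangulation is $K_{24}$.

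\subsection{Future Directions}
We have not rederived the $f$-vector or the order of the automorphism group computed in \cite{GSY26}, since the theorem does not involve them. That paper also triangulates $\RP^6$ with $45$ vertices and reports a triangulation with $44$ vertices due to Kolosov. Our argument depends on the splitting of $\mathbb{R}^6$ into three planes and does not apply to these examples.

\begin{question}
Is there a triangulation of $\RP^6$ with at most $45$ vertices that admits a comparably short proof?
\end{question}

\end{document}
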